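\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{tikz}

\newcommand{\NP}{\mathcal{NP}}
\newcommand{\ER}{\exists\mathbb{R}}

\begin{document}

\title{The Straight-Line RAC Drawing Problem is $\ER$-Hard with Two
Crossings per Edge\\ and in NP with One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a \emph{RAC drawing} of a graph, edges may cross only at right
angles. Deciding whether a graph has a straight-line RAC drawing is
known to be $\NP$-hard, and even $\ER$-complete, by a reduction that
uses vertices of unbounded degree and up to eleven crossings per edge.
We show that the problem is $\ER$-complete already for graphs of
bounded degree and two crossings per edge. The number two is optimal
unless $\NP=\ER$. Indeed, we characterize by forbidden short cycles the
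embeddings with at most one crossing per edge that have a straight-line
RAC drawing, and we conclude that this case is $\NP$-complete.
\\~\\Date \emph{}
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Edge crossings make a drawing of a graph harder to read, but
experiments indicate that most of the harm disappears when the crossing
angles are large \cite{HHE08}. This led Didimo, Eades and Liotta
\cite{DEL11} to introduce \emph{right-angle crossing drawings}, or
\emph{RAC drawings}, in which any two crossing edges are perpendicular.
The \emph{straight-line RAC drawing problem} asks whether a given graph
has such a drawing without bends.

Argyriou, Bekos and Symvonis \cite{ABS12} proved that this problem is
$\NP$-hard. Schaefer \cite{S21,S23} strengthened their theorem by
showing that the problem is complete for the class $\ER\supseteq\NP$ of
the existential theory of the reals. His result holds even if the
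embedding is given and each edge has at most eleven crossings (the
preliminary version states ten). He asked whether the problem remains
$\ER$-hard for graphs of bounded degree, whether the number of
crossings per edge can be lowered, and whether the case of one crossing
per edge is in $\NP$; see \cite{S21} and \cite[CG57]{SCM24}.

In this paper, we answer all three questions. We prove that the problem
is $\ER$-complete for graphs of bounded degree, even when it is
promised that the graph has either no straight-line RAC drawing, or one
with a given embedding and at most two crossings per edge
(Theorem~\ref{thm:hard}). For embeddings with at most one crossing per
edge, we give a combinatorial characterization that can be tested in
polynomial time (Theorem~\ref{thm:char}). Consequently, the problem
with at most $k$ crossings per edge is $\NP$-complete for $k=1$ and
$\ER$-complete for every $k\geq2$ (Theorem~\ref{thm:dichotomy}).

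\subsection{Related Work}
\label{sec:related-work}

Didimo et al.\ \cite{DEL11} bounded the number of edges of an
$n$-vertex straight-line RAC drawing by $4n-10$. Bieker \cite{B20}
placed the recognition problem in $\ER$. Brand et al.\ \cite{BGRS23}
gave fixed-parameter algorithms for it, and Angelini et al.\
\cite{ABKKPU23} proved $\NP$-hardness of the variant in which crossing
edges must be axis-parallel. Our reduction starts from the same
algebraic problem as Schaefer's \cite{S21} and shares three of its
devices: squares are enforced by perpendicular diagonals, edges are
protected by parallel paths of length two, and auxiliary paths are
drawn by a theorem of Chan et al.\ \cite{CFGLMS15}. In contrast to that
construction, we need only constantly many parallel paths, and we
enforce all horizontal and vertical directions by a single closed chain
of crossings.

Thomassen \cite{T88} characterized the embeddings with at most one
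crossing per edge that can be drawn with straight lines. Eades and
Liotta \cite{EL13} showed that $1$-planar graphs and straight-line RAC
graphs are incomparable classes. Straight-line RAC drawings exist for
outer-$1$-plane graphs, by Dehkordi and Eades \cite{DE12}, and for
IC-planar graphs, by Brandenburg et al.\ \cite{BDEKLM16}. Bekos et al.\
\cite{BDLMM17} proved that it is $\NP$-hard to decide whether a graph
has a straight-line RAC drawing with at most one crossing per edge.
Didimo et al.\ \cite{DLMM16} asked for a characterization of these
graphs. As in their work and in that of Alam et al.\ \cite{ABK13}, we
surround each crossing by four auxiliary edges. We also follow
\cite{DLMM16} in treating the resulting parallel edges recursively.

Our characterization relies on circle patterns. The idea of obtaining
right-angle crossings from orthogonal circles goes back to the
primal-dual drawings of Brightwell and Scheinerman \cite{BS93}.
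Lemma~\ref{lem:pattern} below is a variant of Thurston's circle pattern
theorem \cite{Th79}, and we prove it by his continuity method. Closely
related statements for triangulations were given by Chow and Luo
\cite{CL03} and by Ge, Hua and Zhou \cite{GHZ19}. Orthogonal patterns
fail to exist in the presence of short separating cycles, and most of
our work goes into handling such cycles.

The paper is organized as follows. Section~\ref{sec:preliminaries}
fixes notation and collects known facts. Section~\ref{sec:forced}
constructs graphs of bounded degree whose RAC drawings must contain
prescribed right angles, and Section~\ref{sec:hard} uses them to prove
$\ER$-hardness. Section~\ref{sec:one} treats one crossing per edge.
Section~\ref{sec:conclusions} lists open problems.

\section{Preliminaries}
\label{sec:preliminaries}

In a drawing of a simple graph, vertices are distinct points, no edge
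passes through a vertex, and two edges share at most one point, which
is a common endpoint or a crossing. From now on, \emph{RAC drawing}
means straight-line RAC drawing. Two drawings have the same
\emph{embedding} if a homeomorphism of the plane maps one to the other.
A \emph{$1$-plane graph} is a graph with an embedding in which every
edge is crossed at most once. The \emph{planarization} $H^\times$ of an
embedded graph $H$ is the plane graph obtained by turning each crossing
into a vertex. We need four known facts. The first holds because only
one line through a given point is perpendicular to a given line, and
the second describes a $K_5$ minor.

\begin{property}
\label{prp:fan}
In a RAC drawing, no edge crosses two edges that have a common
endpoint.
\end{property}

\begin{property}
\label{prp:minor}
Suppose that a graph contains a cycle $C$, two disjoint paths that meet
$C$ exactly in their ends, and a connected subgraph that is disjoint
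from the cycle and the paths and adjacent to all four ends. If the ends
of the two paths alternate along $C$, then the graph is not planar.
\end{property}

\begin{property}[Chan et al.\ \cite{CFGLMS15}]
\label{prp:extend}
Let $P'$ be a subgraph of a plane graph $P$. Every planar straight-line
drawing of $P'$ with the inherited embedding extends to a planar
drawing of $P$ with the given embedding and at most $72|V(P')|$ bends
per edge.
\end{property}

\begin{property}[Schaefer \cite{S21}]
\label{prp:etr}
It is $\ER$-hard to decide whether a system of equations of the forms
$x_i=2$, $x_i=x_j$, $x_i=x_j+x_k$ and $x_i=x_jx_k$ has a real solution
in which all variables are greater than $1$.
\end{property}

\section{A Class of Graphs with Forced Right Angles}
\label{sec:forced}

A \emph{boxed grid} $B$ is obtained from a rectangular grid as follows.
Some cells, and some pairs of horizontally adjacent cells, are declared
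\emph{boxes}. The edge between the two cells of a double box is
deleted. All other cells are \emph{free}. We require that the boxes, as
closed sets, are disjoint from each other and from the outer boundary,
and that the free cells are connected through common sides. Each box
contains two crossing \emph{chords}. The first joins its bottom-left
and top-right corners. The second joins its top-left corner to its
bottom-right corner or, in a double box, possibly to the middle vertex
of its bottom side instead. We call $B$ \emph{solvable} if its columns
and rows can be given positive widths and heights such that the two
chords of every box are perpendicular.

We turn $B$ into a graph $G_B$ in five steps. Fix any widths and
heights. All short distances below are taken small enough that the
resulting embedding does not depend on this choice.

\begin{description}

\item[Step 1:] \emph{A closed curve.} Join the center of each free cell
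to the midpoints of its four sides, and slightly prolong those segments
that end on a box or on the outer boundary. This figure is connected.
Cut its cycles open, away from the grid lines, until a tree remains.
The tree avoids the chords and crosses each grid edge once, at its
midpoint. Let $\gamma$ be the boundary of a thin rectilinear
neighborhood of the tree. Subdivide each grid edge at its midpoint into
two \emph{bars}. Then $\gamma$ is a simple closed curve that crosses
every bar exactly once.

\item[Step 2:] \emph{Jogs and hooks.} Reroute $\gamma$ near each bar,
keeping it simple and rectilinear, so that it arrives on one side, runs
along the bar for a short distance, and leaves on the other side. The
segment on the bar is a \emph{jog}, and the arcs of $\gamma$ between
consecutive jogs are \emph{stretches}. In each stretch, replace five
short disjoint pieces from the interior of a segment by \emph{hooks}.
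In coordinates in which the piece runs from $(0,0)$ to $(0,1)$, the
hook is the polyline
\[(0,0),\ (2,0),\ (2,2),\ (1,2),\ (1,1),\ (0,1).\]

\item[Step 3:] \emph{Sticks.} Prolong each jog to the whole bar, and
prolong every other segment of $\gamma$ slightly at both ends (see
Figure~\ref{fig:hook}). This gives a cyclic sequence of \emph{sticks},
each of which crosses exactly its predecessor and its successor. The
first and the fourth stick of a hook are its \emph{links}. Let $H$ be
the graph whose edges are the sticks and the chords, and let $D$ be the
drawing of $H$ just described. The ends of the bars are \emph{joints}.
They have degree at most five, and all other vertices of $H$ have
degree one.

\item[Step 4:] \emph{The skeleton.} We call the faces of $H^\times$
\emph{regions}. The graph $H^\times$ is connected and no vertex of $H$
is a cut vertex of it. Hence, the vertices $x_1,\dots,x_k$ of $H$ met
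along the boundary of a region are distinct. Every region borders a
stretch, so $k\geq3$. Inside the region, draw two nested cycles
$p_1\dots p_k$ and $q_1\dots q_k$ and all edges $(x_j,p_j)$ and
$(p_j,q_j)$, without crossings. The union of these graphs over all
regions is the \emph{skeleton} $S$.

\item[Step 5:] \emph{Spines and pages.} Subdivide each edge of $S$ by
$72|V(H^\times)|$ vertices, and call the result $S'$. Replace each edge
of $S'$ by $13$ parallel paths of length two, whose edges we call
\emph{spines}. Join the two ends of each spine by five further paths of
length two, its \emph{pages}. The graph $G_B$ consists of $H$, the
spines and the pages.

\end{description}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.9]
\draw[very thick] (-6.5,1)--(-3,1);
\fill (-6.5,1) circle (2pt);
\fill (-3,1) circle (2pt);
\draw (-5.2,-.7)--(-5.2,1.3) (-4.3,.7)--(-4.3,2.7);
\node at (-4.75,-1.1) {(a)};
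\draw (0,-.7)--(0,.3) (0,.7)--(0,2.7) (-.3,1)--(1.3,1);
\draw (2,-.3) node[below]{$u$} -- (2,2.3) node[above]{$v$};
\draw (2.3,2) node[right]{$u'$} -- (.7,2) node[left]{$v'$};
\draw[dashed] (-.3,0) node[left]{$z$} -- (2.3,0) node[right]{$w$};
\draw[dashed] (1,2.3) node[above]{$w'$} -- (1,.7) node[below]{$z'$};
\node at (1,-1.1) {(b)};
\end{tikzpicture}
\caption{(a)~A bar (bold) and the two sticks that cross it. (b)~The
sticks of a hook. The two links are dashed.}
\label{fig:hook}
\end{figure}

The skeleton has maximum degree at most five. It has two components,
one on each side of $\gamma$, because two regions that share an edge of
$H^\times$ off $\gamma$ also share a vertex of $H$. Let $W$ be the
minor of $S$ obtained by contracting all edges $(x_j,p_j)$ and all
cycles $q_1\dots q_k$. Thus, $W$ consists of one wheel per region, with
rim $x_1\dots x_k$ and a \emph{hub}.

\begin{lemma}
\label{lem:spines}
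In any RAC drawing of $G_B$, no two spines cross.
\end{lemma}

\begin{proof}
Suppose that spines $(u,v)$ and $(x,y)$ cross, and take a page of each.
We obtain two vertex-disjoint triangles, which cross an even number of
times. By Property~\ref{prp:fan}, neither spine crosses the page of the
other. Hence, the two pages cross. So a fixed page of $(u,v)$ crosses
all five pages of $(x,y)$. However, each of its two edges crosses at
most one edge at $x$ and at most one edge at $y$, a contradiction. \qed
\end{proof}

\begin{lemma}
\label{lem:planar}
Let $F$ be a set of edges of $H$, no two of which cross in a given RAC
drawing of $G_B$. Then $W+F$ is planar.
\end{lemma}

\begin{proof}
Let $(u,v)$ be an edge of $S'$. By Lemma~\ref{lem:spines}, its $13$
paths divide the plane into $13$ cyclically ordered sectors, and the
vertices of each component of $S'-\{u,v\}$ lie in a single sector. One
of $u,v$ has degree two in $S'$ and the other has degree at most five,
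so there are at most $1+4+1=6$ such components. Therefore, two
consecutive sectors contain no vertex of $S'$. Let $P$ be the path
between them.

Suppose that an edge $e$ of $H$ crosses $P$. The ends of $e$ are
vertices of $S'$. Hence, in each direction from the crossing, $e$
either ends at $u$ or $v$, or crosses another of the $13$ paths. If $j$
ends of $e$ belong to $\{u,v\}$, then $e$ has at least $3-j$ crossings
with these paths. But $e$ crosses at most one edge at each of $u$ and
$v$, and no edge at one of its own ends, which allows only $2-j$
crossings. So no edge of $H$ crosses $P$.

Choosing such a path for every edge of $S'$, we obtain a subdivision of
$S+F$ that is drawn without crossings. It has $W+F$ as a minor. \qed
\end{proof}

\begin{lemma}
\label{lem:links}
In any RAC drawing of $G_B$, the two links of each hook are
perpendicular.
\end{lemma}

\begin{proof}
Let $f=(z,w)$, $e=(u,v)$, $e'=(u',v')$ and $f'=(w',z')$ be the first
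four sticks of the hook, as in Figure~\ref{fig:hook}b. The vertices
$u,w,u',v,w',v'$ lie in this order on the rim of one wheel. The
vertices $z$ and $z'$ lie on a second wheel, on the other side of
$\gamma$. By Property~\ref{prp:minor}, $W+\{e,e'\}$ is not planar. So,
by Lemma~\ref{lem:planar}, $e$ and $e'$ cross, and they are
perpendicular.

If $f$ and $f'$ cross, we are done. Otherwise, consider the path from
$w$ to $w'$ formed by $f$, the hub of the second wheel, and $f'$. Its
ends alternate with those of $e$, and also with those of $e'$. By the
same argument, each of $e$ and $e'$ crosses a link. No edge is
perpendicular to both $e$ and $e'$. Hence, one link is perpendicular to
$e$ and the other to $e'$. \qed
\end{proof}

Each link connects the two sides of $\gamma$. By Lemma~\ref{lem:links},
we can select one link from every hook so that no two selected links
cross. The selected links then act as additional skeleton edges.

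\begin{lemma}
\label{lem:forced}
Any two edges of $H$ that cross in $D$ are perpendicular in every RAC
drawing of $G_B$.
\end{lemma}

\begin{proof}
Suppose that $e$ and $f$ cross in $D$ but are not perpendicular in a
RAC drawing $\Gamma$. Select one slope from each pair of perpendicular
slopes, so that the slopes of $e$ and $f$ in $\Gamma$ are selected. By
Lemma~\ref{lem:links}, each hook has exactly one link of selected
slope. Let $F$ be the set of these links, except for those that equal
$e$ or $f$ or cross one of them in $D$. Links are at least three apart
in the sequence of sticks, so there are at most two exceptions. Hence,
every stretch has at least three links in $F$. No two edges of
$F\cup\{e,f\}$ are perpendicular in $\Gamma$, so $W+F+\{e,f\}$ is
planar by Lemma~\ref{lem:planar}. We show that this contradicts
Property~\ref{prp:minor}.

Add $W$ to $D$, with each rim edge running close to the boundary of its
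region. We first define a cycle $C$ of $W+F$.

\begin{description}

\item[Case i:] \emph{$e$ and $f$ are chords.} Let $C$ be the $4$-cycle
of rim edges that surrounds them.

\item[Case ii:] \emph{$e$ and $f$ are sticks.} The rim edges that run
along sticks bound a thin open annulus around $\gamma$, whose boundary
touches itself only at joints. Each stick runs inside the annulus
between two boundary points, and each link joins its two sides. Thus,
$F$ cuts the annulus into discs, and one of them contains $e$ and $f$.
Let $C$ be its boundary. Every stretch has a link in $F$, so the disc
meets at most one bar. Hence, $C$ repeats no vertex. Apart from the two
links that bound the disc, all links of $F$ are vertex-disjoint from
$C$.

\end{description}

In both cases, $e$ and $f$ cross exactly once in a disc bounded by $C$,
so their ends alternate along $C$. Each of these ends is adjacent to a
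hub. It remains to show that all hubs lie in one component of
$(W+F)-V(C)$.

Call an edge of $H^\times$ \emph{blocked} if it is a jog or is incident
to a joint on $C$. A cycle of blocked edges could consist only of whole
bars with both ends on $C$ and of halves of chords with an end on $C$.
In Case~i there is no such bar, and the halves form a star. In Case~ii
there is at most one such bar and at most one such half. So the blocked
edges form a forest, and we can travel between any two regions by
crossing unblocked edges only.

Consider two distinct regions that share an unblocked edge. If this
edge lies on a stretch, their hubs are connected through a link of that
stretch which belongs to $F$ and avoids $C$. Otherwise, the edge is
incident to a joint that is not on $C$, and both hubs are adjacent to
this joint. \qed
\end{proof}

\begin{theorem}
\label{thm:forced}
Given a boxed grid $B$, one can construct in polynomial time a graph
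$G_B$ of maximum degree at most $395$, and an embedding of it with at
most two crossings per edge, such that:
\begin{enumerate}[(i)]
\item In every RAC drawing of $G_B$, the two chords of each box are
perpendicular and, after a rotation, each bar is horizontal or vertical
as it is in $B$.
\item If $B$ is solvable, then $G_B$ has a RAC drawing with the given
embedding.
\end{enumerate}
\end{theorem}

\begin{proof}
We carry out the construction with unit cells and embed the spines and
pages without crossings along the edges of $S'$. The degree is at most
$5+5\cdot13\cdot6=395$. By Lemma~\ref{lem:forced}, the chords of a box
are perpendicular in any RAC drawing, and the sticks alternate between
two perpendicular slopes, as they do in $D$. This proves~(i).

For~(ii), perform Steps 1--3 with widths and heights that solve $B$.
Then $D$ is a RAC drawing of $H$. Apply Property~\ref{prp:extend} to
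$H^\times\subseteq H^\times\cup S$, and place the subdivision vertices
of $S'$ so that they cover all bends. Now $S'$ is drawn with straight,
uncrossed edges. Finally, draw the spines and pages of each edge of
$S'$ without crossings in a thin rhombus around that edge. \qed
\end{proof}

\section{The Problem is $\ER$-hard with Two Crossings per Edge}
\label{sec:hard}

\begin{lemma}
\label{lem:system}
It is $\ER$-hard to decide whether a system of equations of the forms
\[y_k=y_i+y_j\qquad\text{and}\qquad y_k^2=y_i(y_i+y_j),
\qquad\text{where } i\neq j,\]
has a solution in positive reals.
\end{lemma}

\begin{proof}
We reduce from the problem of Property~\ref{prp:etr}. Both forms are
homogeneous, so we may assume that a distinguished variable $u$ has
value $1$. Below, $s$ and $t$ denote new variables at each use. The
equations $s=y+t$ and $s=y'+t$ express $y=y'$. Thus, we can copy
variables, and the restriction $i\neq j$ is harmless. We express $x>1$
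by $x=u+t$, and $x=2$ by $x=u+u$. For $x>1$, the equations $s=u+t$ and
$x^2=u(u+t)$ have a positive solution and force $s=x^2$. Finally,
$x_i=x_jx_k$ is equivalent to $(x_j+x_k)^2=x_j^2+x_k^2+x_i+x_i$, which
uses only sums and squares. \qed
\end{proof}

\begin{theorem}
\label{thm:hard}
It is $\ER$-complete to decide whether a graph of maximum degree at
most $395$ has a straight-line RAC drawing. The problem remains
$\ER$-hard if the graph comes with an embedding with at most two
crossings per edge, and is promised to have either a RAC drawing with
this embedding or no RAC drawing at all.
\end{theorem}

\begin{proof}
Membership in $\ER$ is known \cite{B20}. For hardness, take a system as
in Lemma~\ref{lem:system}, with variables $y_1,\dots,y_n$ and $m$
equations. We build a boxed grid $B$ with $5m+1$ columns, numbered from
the left, and $2n+2m+1$ rows, numbered from the bottom. For the
$\ell$-th equation, with indices $i,j,k$, we place single boxes at the
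(column, row) positions
\[(5\ell-3,\,2i),\qquad(5\ell-2,\,2j),\qquad(5\ell,\,2k),\qquad
(5\ell,\,2n+2\ell),\]
and a double box in columns $5\ell-3$ and $5\ell-2$ of row $2n+2\ell$.
The second chord of the double box ends at its bottom-right corner if
the equation is linear, and at the middle vertex of its bottom side
otherwise. The boxes are disjoint, since $i\neq j$. The free cells are
connected, since the first column and all odd rows are free.

Consider a box of width $w$ and height $h$ whose second chord ends at
distance $t$ from the bottom-left corner. Its chords have directions
$(w,h)$ and $(t,-h)$, so they are perpendicular exactly when $h^2=tw$.
Let $y_i$ be the height of row $2i$. The four single boxes of the
$\ell$-th equation then say that the double box has column widths $y_i$
and $y_j$ and height $y_k$. The double box expresses the equation
itself. Hence, $B$ is solvable if and only if the system has a positive
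solution. In that case, Theorem~\ref{thm:forced}(ii) gives a RAC
drawing of $G_B$ with the prescribed embedding.

Conversely, take any RAC drawing of $G_B$, rotated as in
Theorem~\ref{thm:forced}(i). Consecutive bars of a grid line are
parallel and cannot overlap. Hence, the bottom and left sides of the
grid are drawn monotonically, and they define positive widths and
heights. Every end of a chord is joined to the left side by horizontal
bars. It is also joined to the bottom side by vertical bars, since a
deleted grid edge lies above all chord ends on its line. So the chord
ends are at the positions determined by these widths and heights. The
chords of each box are perpendicular, and thus $B$ is solvable. \qed
\end{proof}

\section{The Problem is in NP with One Crossing per Edge}
\label{sec:one}

A \emph{kite map} is a loopless plane multigraph in which some bounded
faces are declared \emph{kites}. Each kite is the interior of a
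$4$-cycle, and no two kites share an edge. The edges of the kites are
\emph{kite edges}, and all other edges are \emph{plain}. A
\emph{realization} is a planar drawing with the same embedding in which
the plain edges are straight and, for each kite $abcd$, the segments
$ac$ and $bd$ run inside the kite and cross at a right angle. Kite
edges may be curved.

A $1$-plane graph $G$ defines a kite map $K(G)$. For each crossing $o$
of edges $(a,c)$ and $(b,d)$, add a new edge $(a,b)$ that closely
follows the arcs $ao$ and $ob$, even if $a$ and $b$ are already
adjacent. Add $(b,c)$, $(c,d)$ and $(d,a)$ in the same way. Then delete
the two crossing edges, and declare the face $abcd$ a kite. Clearly, a
realization of $K(G)$ yields a RAC drawing of $G$ with its given
embedding.

The \emph{weight} of a cycle $Z$ in a kite map is the sum of the
weights of its edges, where
\[
\text{the weight of $e$ in $Z$ is }
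\begin{cases}
1 & \text{if $e$ belongs to a kite inside $Z$,}\\
2 & \text{if $e$ is plain,}\\
3 & \text{if $e$ belongs to a kite outside $Z$.}
\end{cases}
\]
A kite map is \emph{admissible} if every cycle of weight at most four
is the boundary of a kite.

\begin{lemma}
\label{lem:necessary}
If a $1$-plane graph $G$ has a RAC drawing with its given embedding,
then $K(G)$ is admissible.
\end{lemma}

\begin{proof}
In the RAC drawing, draw each kite edge with one bend, placed in its
quadrant close to the crossing, and let the bends tend to the
crossings. Let $Z$ be a cycle with $k$ edges, of which $p$ have weight
$3$ and $q$ have weight $1$. Its weight is $w=2k+p-q$. It is drawn as a
simple polygon with angle sum $(k+p+q-2)\pi$. The interior angles at
the two kinds of bends tend to $\pi/2$ and $3\pi/2$, respectively. So
the sum of the angles at the $k$ vertices tends to $(w-4)\pi/2$. If
$w\leq4$, all these angles tend to zero. Then any two consecutive edges
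of $Z$ follow the same half of a crossed edge, and hence belong to the
same kite. \qed
\end{proof}

We prove the converse in three stages. We first construct circle
patterns for simple graphs without short separating cycles. We then
allow those separating cycles whose contents fit inside them, and
finally we treat arbitrary admissible maps. A plane multigraph is
\emph{framed} if it is $2$-connected, its outer cycle has length three
or four, and no further edge joins two vertices of this cycle. A
quadrilateral is \emph{orthodiagonal} if it is strictly convex and has
perpendicular diagonals.

Let $M$ be a framed simple graph with outer cycle $\partial$, in which
each edge $e$ has an \emph{overlap angle} $\theta_e\in[0,\pi/2]$. For a
walk $Z$, put $\lambda(Z)=\sum_{e\in Z}(\pi-\theta_e)$. A bounded face
is \emph{right} if it has four edges, all of overlap angle $\pi/2$.
Into each bounded face that is neither right nor a triangle, insert a
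vertex, and join it to all vertices of the face by edges of overlap
angle $0$. Let $L$ be the resulting graph and $V$ its vertex set. Given
\emph{radii} $r_v>0$ for $v\in V$, define edge lengths by
\[\ell_{uv}^2=r_u^2+r_v^2+2r_ur_v\cos\theta_{uv}.\]
These lengths turn each bounded triangular face $uvw$ into a Euclidean
triangle, since $\ell_{uv}\leq r_u+r_v<\ell_{uw}+\ell_{vw}$. We turn
each right face into the orthodiagonal quadrilateral in which every
vertex $v$ has distance $r_v$ from the crossing of the diagonals. Its
sides have the required lengths. Let $\Theta_v(r)$ be the sum of the
angles at $v$ in all these polygons.

Let $\tau_v\in(0,\pi)$, $v\in\partial$, be the angles of a convex
polygon, and let $\tau_v=2\pi$ for all other vertices. Whenever convex
polygons with matching sides are assigned to the bounded faces of $L$
and have angle sums $\tau$, they form a planar straight-line drawing of
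$L$ in a convex polygon. Indeed, they glue to a flat disc, which we
develop into the plane. Its boundary is locally convex and turns by
$2\pi$ in total, so it is a convex polygon. A generic point is covered
as often as the boundary winds around it, that is, at most once.

\begin{lemma}
\label{lem:pattern}
Suppose that no cycle $Z$ of $M$ with $\lambda(Z)\leq2\pi$ has a vertex
of $M$ in its interior, and that $\tau_a+\tau_b>\theta_{ab}$ for every
edge $(a,b)$ of $\partial$. Then $\Theta(r)=\tau$ has a solution, which
is unique up to scaling. Moreover, the Jacobian of $\Theta$ has rank
$|V|-1$ everywhere.
\end{lemma}

\begin{proof}
Consider a triangle $ijk$ of area $A$, with angle $\alpha_i$ at $i$.
Write $c_i$ for the cosine of the overlap angle of the edge opposite to
$i$. Differentiating the law of cosines gives
\[
r_j\frac{\partial\alpha_i}{\partial r_j}=
\frac{(1-c_k^2)r_i^2r_j^2+
r_ir_jr_k\bigl((c_i+c_jc_k)r_i+(c_j+c_ic_k)r_j\bigr)}{2A\,\ell_{ij}^2}.
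\]
This is nonnegative and symmetric in $i$ and $j$. It vanishes only if
$c_k=1$ and $c_i=c_j=0$, and hence for at most one edge of the
triangle. In a right face $abcd$, the angle at $a$ is
$\arctan(r_b/r_a)+\arctan(r_d/r_a)$. Thus, the matrix
$(r_w\,\partial\Theta_v/\partial r_w)$ is nonnegative off the diagonal,
and its positive entries define a connected graph on $V$. Its rows sum
to zero, by scale invariance. Looking at a largest coordinate of a
vector in its kernel shows that the vector is constant. So the rank is
$|V|-1$. Hence, $\Theta$ is a local diffeomorphism from the radii
modulo scaling to the hyperplane $x(V)=\tau(V)$, where
$x(U)=\sum_{v\in U}x_v$. That $\Theta(V)=\tau(V)$ follows from Euler's
formula.

For $\emptyset\neq U\subsetneq V$, define $m(U)$ as a sum over the
bounded faces of $L$. A face with all vertices in $U$ contributes its
angle sum. Any other face contributes the overlap angles of its edges
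with both ends in $U$. If the radii in $U$ tend to positive limits and
all other radii tend to zero, then, face by face, $\Theta(U)$ tends to
$m(U)$. Shrinking the radii outside $U$ by a common factor strictly
decreases $\Theta(U)$, so $\Theta(U)>m(U)$ always holds. Therefore,
$\Theta$ maps into the convex set
\[\Pi=\{x:\ x(V)=\tau(V),\ x(U)>m(U)\text{ for all }
\emptyset\neq U\subsetneq V\}.\]
The limit above also shows that this map is proper. A proper local
diffeomorphism from a connected manifold to a convex open set is a
diffeomorphism. It remains to prove that $\tau\in\Pi$.

Both $\tau(U)$ and $m(U)$ are additive over the components of the
induced subgraph $L[U]$, so we may assume that $L[U]$ is connected. Let
$R$ be a bounded face of $L[U]$ that is not a face of $L$. It contains
a vertex of $L$, and its boundary walk contains a cycle $Z$ around this
vertex. We claim that $\lambda(Z)>2\pi$. This is clear if $Z$ passes
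through an inserted vertex. Otherwise, $\lambda(Z)\leq2\pi$ would mean
that $Z$ has at most four edges and encloses no vertex of $M$. Its
interior would then consist of one or two triangles or of a right face,
and would contain no inserted vertex either. This proves the claim. Let
$X$ be the sum, over all such faces $R$, of the positive numbers
$\lambda(R)-2\pi$, where $\lambda(R)$ refers to the boundary walk.

Let $k=|U\cap V(\partial)|$. Let $\lambda_0$ be the value of $\lambda$
on the outer walk of $L[U]$, except that an edge counts $\pi$ when it
is traversed along the outer face of $L$. Euler's formula reads
$2\pi|U|=4\pi+\sum_R(|R|-2)\pi$, where $R$ ranges over all faces of
$L[U]$ and $|R|$ is the length of the boundary walk. Subtracting $m(U)$
face by face gives $2\pi|U|-m(U)=X+\lambda_0+2\pi$. Since
$\sum_{v\in\partial}(\pi-\tau_v)=2\pi$, we obtain
\[
\tau(U)-m(U)=X+(\lambda_0-k\pi)+
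\sum_{v\in V(\partial)\setminus U}(\pi-\tau_v).
\]

If $k\leq1$, the last sum exceeds $\pi$, and we are done. If $k\geq2$,
cut the outer walk of $L[U]$ into $k$ subwalks at the places where it
passes a vertex of $\partial$ in the outer face of $L$. Each subwalk
contributes at least $\pi$ to $\lambda_0$, unless it is a single edge
$(a,b)$ of $\partial$ traversed on its inner side. In that case, the
two sides of $(a,b)$ make up the whole walk, and the right-hand side is
$\tau_a+\tau_b-\theta_{ab}>0$. In all other cases,
$\lambda_0\geq k\pi$. Then either the last sum is positive, or $U$
contains all of $\partial$, and $X>0$ because $U\neq V$. \qed
\end{proof}

For the second stage, a \emph{marked graph} is a framed simple graph in
which some bounded faces of length four are declared kites, and some
sides of edges are \emph{marked}. Here, kites may share edges. We
require that:
\begin{enumerate}[(M1)]
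\item every side that faces a kite is marked, and no side that faces
the outer face is marked;
\item a $3$-cycle with a vertex in its interior has at most one mark on
its inside;
\item a $4$-cycle with a vertex in its interior has at most three marks
on its inside.
\end{enumerate}
A \emph{good drawing} in a polygon $Q$ is a planar straight-line
drawing with the given embedding and outer boundary $Q$ that has two
properties. All kites are orthodiagonal, and in every bounded
triangular face, the angle opposite to each marked side is acute.

For a convex quadrilateral $Q=abcd$ whose diagonals cross at $o$, put
$\varphi(Q)=\angle aod$ and
\[
\Delta(Q)=|ad|^2+|bc|^2-|ab|^2-|cd|^2
=2(c-a)\cdot(d-b)=-2\,|ac|\,|bd|\cos\varphi(Q).
\]
Thus, $Q$ is orthodiagonal exactly when $\Delta(Q)=0$.

\begin{lemma}
\label{lem:marked}
Let $M$ be a marked graph.
\begin{enumerate}[(a)]
\item If its outer cycle is a triangle, then $M$ has a good drawing in
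every triangle in which the angle opposite to each marked side is
acute.
\item If its outer cycle is $abcd$ with $(d,a)$ unmarked, and $Q_0$ is
orthodiagonal, then $M$ has a good drawing in every quadrilateral $Q$
that is sufficiently close to $Q_0$ and has $\Delta(Q)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of edges. If $M$ has no inner vertex,
there is nothing to prove. Otherwise, we call some edges \emph{light}.
In~(a), these are the unmarked outer edges, of which there are at least
two by (M2), and they get overlap angle $0$. In~(b), only $(d,a)$ is
light, and its overlap angle is a parameter $t\in[0,\pi/2)$. All other
edges get overlap angle $\pi/2$.

\smallskip\noindent\emph{Removing separating cycles.}
As long as a $3$-cycle other than the outer one encloses vertices,
delete these vertices. Afterwards, do the same for $4$-cycles without
light edges. Such a $4$-cycle has no diagonal in its interior, as
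otherwise one of two $3$-cycles would still enclose a vertex. Let $M_0$
be the remaining graph, and call its new faces \emph{holes}. A hole
with its original contents is a marked graph with fewer edges, once the
marks outside it are dropped. By (M3), each quadrilateral hole has an
edge that is unmarked on the inside. We label the hole so that this
edge plays the role of $(d,a)$.

We apply Lemma~\ref{lem:pattern} to $M_0$ and the angles $\tau$ of the
target polygon. A cycle with $\lambda\leq2\pi$ is a $3$-cycle other
than the outer one, or a $4$-cycle without light edges, so it encloses
no vertex. In~(a), the condition on $\tau$ is the hypothesis on acute
angles. In~(b), it holds near $Q_0$, because two consecutive angles of
an orthodiagonal quadrilateral sum to more than $\pi/2$. We obtain a
drawing of $M_0$ in a polygon with angles $\tau$, in which all kites
and all quadrilateral holes are orthodiagonal. In a bounded triangular
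face $uvw$, the angle opposite to an edge $(u,v)$ that is not light is
acute, since $\ell_{uv}^2=r_u^2+r_v^2<\ell_{uw}^2+\ell_{vw}^2$. This
covers all marked sides. We normalize one radius to $1$. By uniqueness
and the implicit function theorem, the radii depend continuously on
$\tau$ and $t$.

\smallskip\noindent\emph{Perturbing the holes.}
Choose numbers $\eta_e$ for the edges so that the alternating sum
$\eta_{ad}+\eta_{bc}-\eta_{ab}-\eta_{cd}$ equals $1$ on every
quadrilateral hole and $0$ on every kite of $M_0$. To do so, take a
spanning tree of the dual graph, rooted at the outer face, and let each
face, from the leaves upwards, set the value on the edge towards its
parent. Now replace each squared length $\ell_e^2$ by
$\ell_e^2+\varepsilon\eta_e$. In each right face $abcd$, keep
$r_a+r_c$ as the length of the diagonal $ac$. For small $\varepsilon$,
all faces remain convex, kites have $\Delta=0$, and quadrilateral holes
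have $\Delta=\varepsilon$.

The angle sums are smooth in $r$, $t$ and $\varepsilon$, and their
total is constant. By the rank statement of Lemma~\ref{lem:pattern} and
the implicit function theorem, the radii can be adjusted so that the
angle sums are again $\tau$. When $t$ ranges over a compact interval,
this works for all sufficiently small $\varepsilon$, and the resulting
drawing is continuous in $(t,\varepsilon)$.

\smallskip\noindent\emph{Matching the outer polygon.}
In~(a), the outer triangle is already similar to the target. In~(b),
let $Q_t$ be the outer quadrilateral for $\varepsilon=0$. It satisfies
\[0<\Delta(Q_t)=2r_ar_d\cos t\leq|ad|^2\cos t,\]
as well as $|ac|\geq|ad|\sin\tau_d$ and $|bd|\geq|ad|\sin\tau_a$.
Hence, $\psi_\tau(t)=\varphi(Q_t)$ exceeds $\pi/2$, and it tends to
$\pi/2$ as $t\to\pi/2$. The value $\psi_\tau(0)$ is continuous in
$\tau$, whereas $\varphi(Q)$ tends to $\pi/2$ as the target $Q$ tends
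to the given orthodiagonal quadrilateral. So
$\psi_\tau(0)>\varphi(Q)$ for all sufficiently close targets. Fix such
a target $Q$ with $\Delta(Q)>0$, that is, with $\varphi(Q)>\pi/2$.
Choose $t_1<\pi/2$ with $\psi_\tau(t_1)<\varphi(Q)$.

Both strict inequalities persist for small $\varepsilon>0$. Therefore,
for some $t(\varepsilon)\in[0,t_1]$, the perturbed outer quadrilateral
has the same four angles and the same value of $\varphi$ as $Q$. It is
then similar to $Q$. Indeed, two convex quadrilaterals with the same
angles and the same side $ad$ differ by a parallel shift of $bc$.
Shifting $bc$ away from $ad$ increases both $\angle cad$ and
$\angle bda$, and so it strictly decreases $\varphi$.

\smallskip\noindent\emph{Filling the holes.}
Let $\varepsilon\to0^+$, in~(b) along a sequence on which
$t(\varepsilon)$ converges. The drawings converge to an unperturbed
one. Thus, every quadrilateral hole has $\Delta>0$ and converges to an
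orthodiagonal quadrilateral, and the required angles in triangular
faces are eventually acute. By induction, all holes can be filled with
good drawings once $\varepsilon$ is small enough. A similarity maps the
result into the target polygon. \qed
\end{proof}

Two features of admissible maps are not yet covered: parallel edges,
and triangles with edge weights $1,1,3$. The contents of such a
triangle do not fit inside its straight-line drawing, so we let them
protrude into a neighboring kite.

\begin{lemma}
\label{lem:realize}
Let $K$ be a framed admissible kite map.
\begin{enumerate}[(a)]
\item If its outer cycle is a triangle of plain edges, then $K$ has a
realization whose outer boundary is any given triangle.
\item If its outer cycle is $abcd$ with $(d,a)$ plain, and $Q_0$ is
orthodiagonal, then $K$ has a realization with outer boundary $Q$, for
every $Q$ that is sufficiently close to $Q_0$ and has $\Delta(Q)>0$.
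\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of kites.

\smallskip\noindent\emph{Reduction to a marked graph.}
A \emph{bundle} is the set of all edges between two adjacent vertices.
Its \emph{lenses} are the bounded regions into which these edges divide
the plane. The two edges of a lens have weights $2,3$ or $3,3$. So a
bundle has at most one plain edge, and the kites of its other edges lie
outside its lenses. Merge each bundle into a single edge, deleting the
contents of its lenses, and mark all sides that face a kite. Every
cycle of the resulting simple graph \emph{lifts} to $K$, by taking the
innermost edge of each bundle. Its inside marks correspond to the edges
of weight $1$ in the lift.

Call a $3$-cycle \emph{critical} if it has at least two marks on its
inside. By admissibility, its lift has edge weights $1,1,3$. The edge
of weight $3$ is alone in its bundle, since otherwise its kite would
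lie in a lens. The interiors of $3$-cycles in a simple plane graph are
nested or disjoint. Delete the interiors of the maximal critical
$3$-cycles, keeping the marks on their edges, and call the result $M$.
It satisfies (M1) and (M2) by construction. It satisfies (M3), because
a $4$-cycle with four inside marks lifts to the boundary of a kite. Fix
a good drawing of $M$ in the target polygon, by Lemma~\ref{lem:marked}.
Let $\delta>0$ be small. A triangle on an edge of $M$ is \emph{thin} if
its angles at this edge are less than $\delta$.

\smallskip\noindent\emph{Critical faces.}
Let $T$ be a face of $M$ bounded by a critical cycle. We now write $a$,
$b$, $c$ for its vertices, with the marks on $(a,b)$ and $(b,c)$. Its
angles $\alpha$ at $a$ and $\beta$ at $c$ are acute. Take the part of
$K$ bounded by the lift of $T$, and replace the kite edge $(c,a)$ by a
path $c,d,a$ of two plain edges. This raises the weight of every cycle
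through that edge by one. We obtain a framed admissible map with fewer
kites, to which~(b) applies.

Place $d$ on the altitude from $b$, slightly beyond its foot on $ac$.
Then $abcd$ is orthodiagonal and $acd$ is thin. Moving $d$ slightly in
the direction $c-a$ makes $\Delta$ positive. By induction, the map has
a realization in $abcd$.

Let $o$ and $o'$ be the crossing points of the kites on $(a,b)$ and
$(b,c)$ in this realization; possibly $o=o'$. The right triangles $aob$
and $bo'c$ lie in $abcd$ and have disjoint interiors. Put
$\alpha'=\angle bao$ and $\beta'=\angle bco'$. Comparing angles at $a$,
$c$ and $b$ gives
\[
\alpha'<\alpha+\delta,\qquad\beta'<\beta+\delta,\qquad
(\pi/2-\alpha')+(\pi/2-\beta')\leq\pi-\alpha-\beta.
\]
Hence, $|\alpha'-\alpha|<\delta$ and $|\beta'-\beta|<\delta$, whichever
realization is used.

Every marked side of $M$ faces a kite of $M$ or a critical face. In
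both cases, it is the hypotenuse of a right triangle that lies in a
kite and has its apex at the crossing point. The drawing of $M$ does
not depend on $\delta$. By the above estimate, we can therefore fix
$\delta$ so small that all acute angles of all these right triangles
exceed $\delta$. Then a thin triangle on a marked side lies in the
right triangle of that side, and meets its legs only at the two ends of
the hypotenuse. In particular, this holds for the protruding triangle
$acd$, since $(c,a)$ is marked on the side away from $T$. We redraw the
kite edge $(c,a)$ along $c,d,a$.

\smallskip\noindent\emph{Lenses.}
Consider a lens in the bundle of an edge $(u,v)$ of $M$. Take the part
of $K$ bounded by it, and replace each kite edge on its boundary by a
path of two plain edges. Again, we obtain a framed admissible map with
fewer kites. If one edge of the lens is plain, we use~(a) to realize
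this map in a thin triangle on the appropriate side of the segment
$uv$. Otherwise, we use~(b) to realize it in a slightly perturbed
rhombus, which consists of two thin triangles on $uv$. We draw the kite
edges of the lens along the paths that replaced them.

All thin triangles that we used lie on marked sides. No side receives
two of them, since critical faces protrude only across bundles with a
single edge. So the parts do not overlap, and the diagonals of every
kite remain inside it. Together, the parts form a realization of $K$.
\qed
\end{proof}

\begin{theorem}
\label{thm:char}
A $1$-plane graph $G$ has a straight-line RAC drawing with its given
embedding if and only if every cycle of weight at most four in $K(G)$
is the boundary of a kite. This can be tested in polynomial time.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:necessary}. Suppose that
it holds. Surround $K(G)$ by a triangle of plain edges on three new
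vertices. Inside the faces that are not bounded by a single cycle, add
paths of three plain edges until the map is $2$-connected. Every new
cycle has weight at least six, so Lemma~\ref{lem:realize}(a) applies
and yields the drawing. To test the condition, it suffices to inspect
the cycles of length at most four. \qed
\end{proof}

\begin{theorem}
\label{thm:dichotomy}
For fixed $k$, deciding whether a graph has a straight-line RAC drawing
with at most $k$ crossings per edge is $\NP$-complete if $k=1$, and
$\ER$-complete if $k\geq2$.
\end{theorem}

\begin{proof}
For $k=1$, the problem is $\NP$-hard by Bekos et al.\ \cite{BDLMM17}.
It lies in $\NP$, since we can guess the embedding and apply
Theorem~\ref{thm:char}. For $k\geq2$, hardness follows from
Theorem~\ref{thm:hard}. The problem lies in $\ER$, since the bound on
the crossings adds one condition of constant size for every $k+2$ edges
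to the formula that describes RAC drawings. \qed
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We determined the complexity of the straight-line RAC drawing problem
for every bound on the number of crossings per edge, and showed that
the problem stays $\ER$-complete for graphs of bounded degree. We made
no effort to optimize the degree. What is the smallest degree for which
the problem is hard? The chords in our reduction are slanted, so it
does not settle whether the axis-parallel variant is $\ER$-hard. The
proof of Theorem~\ref{thm:char} uses continuity arguments, and it would
be useful to know whether the drawings can also be computed in
polynomial time. Finally, our results do not address drawings with one
or two bends per edge; the latter case was raised in \cite{ABS12}.

\end{document}
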